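\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mah}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Optimal bounds for linear recurrent sequences modulo one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Ye, and Zheng bounded from below the length of intervals that contain the limit values modulo one of a linear recurrent sequence along residue classes. We replace their constant by one that is never smaller and can be larger by an arbitrary factor, even for irreducible recurrences. It depends only on the irreducible factors of the recurrence that have a root of modulus greater than one. We prove that it is optimal when the product of these factors is monic and has no multiple root on the unit circle.
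\end{abstract}
\maketitle

\section{Introduction}

It is an old problem to decide how closely the fractional parts of a geometric progression can cluster. Mahler \cite{Mahler} asked whether all the fractional parts of $\xi(3/2)^k$ can be less than $1/2$ for some $\xi>0$. The answer is not known. For coprime $p>q>1$, Flatto, Lagarias, and Pollington \cite{FLP} proved that the largest and smallest limit values of the fractional parts of $\xi(p/q)^k$ are at least $1/p$ apart. Dubickas \cite{D06,D07} found a bound of this kind for real algebraic ratios. Chen, Ye, and Zheng \cite{CYZ} extended it to general linear recurrent sequences and to residue classes of indices. For an integer ratio the bound is attained, by a theorem of Bugeaud and Dubickas \cite{BD}.

We improve the bound of \cite{CYZ} and show that, for a large class of recurrences, no further improvement is possible. For a real sequence $x=(x_k)_{k\ge1}$ and an integer $M\ge1$, let $\Delta_M(x)$ be the least $\delta$ such that, for each $l$, the limit values of $(x_{kM+l}\bmod 1)_k$ lie in a closed interval of $\R/\Z$ of length $\delta$. Here is a special case of our results.

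\begin{theorem}\label{t:special}
Let $x_k=\xi\alpha^k+G(k)$, where $\xi$ is a nonzero real number and $G\in\R[X]$.
\begin{enumerate}
\item Let $\alpha=p/q$ with coprime integers $p>q\ge1$. If $q>1$ or $\xi\notin\Q$, then $\Delta_M(x)\ge1/p$ for all $M$.
\item Let $\alpha$ be a Pisot or Salem number. If $\xi\notin\Q(\alpha)$, then $\Delta_M(x)\ge1/(\alpha+1)$ for all $M$. This fails with any constant greater than $1/\alpha$, even for $G=0$.
\end{enumerate}
\end{theorem}

For $G=0$ and $\alpha$ rational or Pisot, these lower bounds are contained in \cite{CYZ}. For Salem numbers, the bounds of \cite{D06,CYZ} are at most $1/(2\alpha)$. This follows from Dobrowolski's inequality \cite{Dob}: the length of a polynomial with a zero on the unit circle is at least twice its Mahler measure. In case (1) with $M=1$ and $G-G(0)\notin\Q[X]$, the bound of \cite[Corollary 1.7]{CYZ} is $1/(p+q)$.

The general statement needs some notation. A polynomial $A=\sum a_iX^i$ acts on sequences by $(Au)_k=\sum a_iu_{k+i}$. A real sequence $x$ is \emph{linear recurrent} if $Rx=0$ for some nonzero $R\in\Z[X]$. We write $\|t\|$ for the distance from $t$ to $\Z$, $L(A)=\sum|a_i|$ for the length of $A$, and $\Mah(A)$ for its Mahler measure. The \emph{reduced length} $\ell(A)$ is the infimum of $L(AQ)$ over all $Q\in\R[X]$ that are monic or have $Q(0)=1$. The \emph{overreduced length} $\lambda(R)$ is the minimum of $\ell(R/Q)$ over the divisors $Q$ of $R$ in $\Z[X]$ each of whose roots is a simple root of unity or has modulus less than $1$.

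We call $x$ \emph{exceptional} if $x-z$ is bounded for some linear recurrent sequence of integers $z$. The bounds in \cite[Theorem 1.3]{CYZ} are
\begin{equation}\label{eq:CYZ}
\Delta_M(x)\ge1/\lambda(R)\quad(M\ge1),\qquad \limsup_{k\to\infty}\|x_k\|\ge1/L(R),
\end{equation}
for solutions of $Rx=0$ that satisfy one of four algebraic conditions (a)--(d). These conditions say precisely that $x$ is not exceptional \cite[Proposition 3.1 and Remark 1.4]{CYZ}. In particular, $\xi\alpha^k+G(k)$, with $\xi\ne0$ and $\alpha>1$ algebraic, is not exceptional if $\alpha$ is not an algebraic integer or if $\xi\notin\Q(\alpha)$.

\begin{defn}
The \emph{essential part} of a nonzero $R\in\Z[X]$ is the product, with multiplicities, of its irreducible factors that have a root of modulus greater than $1$. We take these factors primitive, with positive leading coefficient.

Let $P\in\Z[X]$ have degree $d$. An \emph{$\eps$-loop} of length $N$ for $P$ is a real sequence $u_0,\dots,u_{N+d-1}$ such that
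\begin{enumerate}
\item $(Pu)_0,\dots,(Pu)_{N-1}$ are integers, not all zero;
\item $|u_i|\le\eps$ and $|u_{N+i}|\le\eps$ for $0\le i<d$.
\end{enumerate}
Its \emph{height} is $\max|u_k|$. Let $\kappa_\eps(P)$ be the infimum of the heights of all $\eps$-loops. It increases as $\eps$ decreases, and we put $\kappa(P)=\lim_{\eps\to0}\kappa_\eps(P)$.
\end{defn}

A single $1$ padded with zeros is a loop, so $\kappa(P)\le1$. Clearly $\kappa(1)=1$. Our main result is the following.

\begin{theorem}\label{t:main}
Let $R\in\Z[X]$ be nonzero, with essential part $P$.
\begin{enumerate}
\item Every real solution of $Rx=0$ that is not exceptional satisfies
\[
\Delta_M(x)\ge\kappa(P)\quad\text{for all }M\ge1.
\]
In particular, $\limsup\|x_k\|\ge\kappa(P)/2$.
\item Suppose that $P$ is monic and nonconstant, and that its roots of modulus $1$, if any, are simple. For every $\eps>0$ there are an integer $M$ and uncountably many real solutions of $Rx=0$ that are not exceptional and satisfy
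\[
\Delta_M(x)\le\kappa(P)+\eps,\qquad \limsup\|x_k\|\le\kappa(P)+\eps.
\]
\end{enumerate}
\end{theorem}

Under the hypothesis of (2), therefore, $\kappa(P)$ is the best constant in the first inequality of \eqref{eq:CYZ}, and the best constant in the second lies between $\kappa(P)/2$ and $\kappa(P)$. The hypothesis holds for every squarefree monic $R$ that has a root of modulus greater than $1$. We do not prove optimality without it; see Section~\ref{s:final}.

The next proposition compares $\kappa$ with the earlier constants. If $F$ is a Laurent series converging absolutely on the unit circle, we write $|F|_\infty$ for the largest modulus of its coefficients and $L(F)$ for the sum of their moduli.

\begin{prop}\label{p:kappa}
Let $P\ne1$ be the essential part of $R$. Let $P^\flat\in\R[X]$ be obtained by dividing $P$ by $X-\beta$ for each simple root $\beta$ of modulus $1$.
\begin{enumerate}
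\item We have
\[
\frac1{\lambda(R)}\le\frac1{\ell(P)}\le\frac1{\ell(P^\flat)}\le\kappa(P)\le\frac1{\Mah(P)}.
\]
\item If $P$ has no root of modulus $1$, then
\[
\kappa(P)=\inf_{0\ne D\in\Z[X]}|D/P|_\infty,
\]
and this number can be computed to any given precision.
\end{enumerate}
\end{prop}

In some cases the optimal constant has a closed form.

\begin{cor}\label{c:values}
In Theorem \ref{t:main}, the optimal constant $\kappa(P)$ equals
\begin{enumerate}
\item $1/|P(0)|$, if $P$ is monic and all its roots have modulus greater than $1$;
\item $1/(\alpha+1)$, if $P=X^2-aX+1$ with $a\ge3$ or $P=X^2-X-1$;
\item $1/(\alpha+2/a)$, if $P=X^2-aX-1$ with $a\ge2$.
\end{enumerate}
Here $\alpha$ is the largest root of $P$.
\end{cor}

For quadratic units $\alpha>3$, Akiyama and Kaneko \cite{AK} solved the closely related problem of finding the least accumulation point of the values of $\limsup\|\xi\alpha^k\|$.

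The gain over \eqref{eq:CYZ} can be large. For $R=(X-2)(5X^2-6X+5)^n$ we have $\lambda(R)\ge\Mah(R)=2\cdot5^n$, whereas $\kappa(P)=1/2$. It is unbounded even in Dubickas' original setting of geometric progressions.

\begin{prop}\label{p:gain}
For every $K$ there is a real algebraic integer $\alpha>1$, with no conjugate of modulus $1$, whose minimal polynomial satisfies $\kappa(P)\ge K/\ell(P)$.
\end{prop}

As in \cite{D06,CYZ}, the lower bound comes from subtracting two stretches of the sequence, chosen with the help of the Morse--Hedlund theorem. There the two stretches agree on one side. We make them nearly agree at both ends, so that their difference is a loop, and loops can be strung together to give extremal sequences. Loops are approximate homoclinic points; for homoclinic points of algebraic dynamical systems see Lind and Schmidt \cite{LS}. The description of fractional parts by convolution with $1/P$ appears in \cite{AK}, where it is credited to earlier work of Kaneko. Terms of polynomial growth need a separate argument, which uses a joining of an invariant measure with itself.

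Section~\ref{s:Baker} treats sequences whose characteristic roots all have modulus $1$. Section~\ref{s:proofs} contains the proofs of the statements above, and Section~\ref{s:final} describes what is left open.

\section{A consequence of Baker's theorem}\label{s:Baker}

Write $e(t)=\exp(2\pi it)$. A \emph{trigonometric polynomial} is a finite linear combination of sequences $e(k\theta)$ with $\theta$ real. We use three known results.
\begin{itemize}
\item (Baker \cite[Theorem 3.1]{Baker}.) If $\gamma$ is an algebraic number of modulus $1$ and not a root of unity, there is $C_0$ with $|\gamma^q-1|\ge(2q)^{-C_0}$ for all $q\ge1$.
\item (Heath-Brown \cite[Theorem 1]{HB}.) If $r\ge3$ and $f$ is a smooth real function with $0<\Lambda\le|f^{(r)}|\le A\Lambda$ on $[0,H]$, then
\[
\sum_{h\le H}e(f(h))\ll_{A,r,\eps}H^{1+\eps}\Bigl(\Lambda^{\frac1{r(r-1)}}+H^{-\frac1{r(r-1)}}+H^{-\frac2{r(r-1)}}\Lambda^{-\frac2{r^2(r-1)}}\Bigr).
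\]
In particular, the sum is $o(H)$ if $H^{1-r}\ll\Lambda\ll H^{-2}$.
\item (Lawton \cite[Theorem 2]{Lawton}.) If $F\in\R[X]$ and $F-F(0)\notin\Q[X]$, then $\sum_{h\le H}e(F(n+h))=o(H)$ uniformly in $n$.
\end{itemize}
For sequences $F(n)\cos n\theta$, results like the next lemma are due to Berend and Kolesnik~\cite{BK}.

\begin{lemma}\label{l:ud}
Let $\gamma_1,\dots,\gamma_J$ be distinct algebraic numbers of modulus $1$ that generate a torsion-free group, and let $F_j\in\CC[X]$ be nonzero. Suppose that $f(n)=\sum_jF_j(n)\gamma_j^n$ is real for all $n$, and that $\deg F_j\ge1$ for some $j$ with $\gamma_j\ne1$. Then $\sum_{n\le N}e(f(n))=o(N)$.
\end{lemma}

\begin{proof}
It suffices to treat the sum over $N<n\le2N$. Let $F_j$ have degree $d_j$ and leading coefficient $c_j$, and put $D=\max d_j$. A prime on a sum or a maximum restricts it to the $j$ with $\gamma_j\ne1$.

By the theorems of Dirichlet and Baker, there is $C\ge2$, depending only on the $\gamma_j$, with the following property. For every fixed $\rho>0$ and all large $N$, there is an integer $1\le q\le N^{C\rho}$ such that $\gamma_j^q=\exp(i\eta_j)$ with
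\[
N^{-C\rho}\le|\eta_j|\le N^{-\rho}\qquad(\gamma_j\ne1).
\]
Put $\eta_j=0$ if $\gamma_j=1$. Fix $\rho$ with $1/(C\rho)>D+2C+3$, and let $H=\lfloor N^{\rho/2}\rfloor$.

Put $A_r=\max'|\eta_j|^rN^{d_j}$, and let $r$ be the least positive integer with $A_r\le N^{-\rho}$. Since $N^{1-rC\rho}\le A_r\le N^{D-r\rho}$, we have $D+2C+3<r\le D/\rho+2$. By minimality, $A_r\ge N^{-C\rho}A_{r-1}>N^{-(C+1)\rho}$. Hence
\begin{equation}\label{eq:Ar}
H^{1-r}\ll A_r\le H^{-2}.
\end{equation}

For $N<n\le2N$ consider $f_n(s)=\sum_jF_j(n+qs)\gamma_j^n\exp(i\eta_js)$. Its terms are permuted by complex conjugation, so it is real for real $s$. For integers $h$ we have $f_n(h)=f(n+qh)$. Note that $r>D$, $qH=o(N)$, $\eta_jH=o(1)$, and $q=o(N|\eta_j|)$ when $\gamma_j\ne1$. Leibniz's rule therefore gives, uniformly for $0\le s\le H$,
\[
f_n^{(r)}(s)=A_r\Bigl({\sum}'b_j(n)\gamma_j^n+o(1)\Bigr),\qquad b_j(n)=\frac{(i\eta_j)^rc_jn^{d_j}}{A_r}.
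\]
The vectors $b(n)$ lie in a fixed compact set $\mathcal B=\{b: c\le\max'|b_j|\le1/c\}$ with $c>0$.

The powers of $(\gamma_j)_{\gamma_j\ne1}$ are dense in a compact group whose character group is torsion-free. This group is a torus, and the coordinates $\omega_j$ are distinct characters of it. For $b\in\mathcal B$, the function $\sum'b_j\omega_j$ thus vanishes only on a null set. Let $\eps>0$. By compactness of $\mathcal B$ and uniform equidistribution, there are $\eps'>0$ and $W$ such that, for each $b\in\mathcal B$, at most $\eps W$ of any $W$ consecutive integers $n$ satisfy $|\sum'b_j\gamma_j^n|\le2\eps'$. On such a block $b(n)$ varies by $o(1)$. So for all but $\eps N+O(W)$ values of $n$,
\[
\eps'A_r\le|f_n^{(r)}(s)|\ll A_r\qquad(0\le s\le H).
\]
For these $n$, \eqref{eq:Ar} and Heath-Brown's estimate give $\sum_{h\le H}e(f_n(h))=o(H)$, uniformly. Finally,
\[
\Bigl|\sum_{N<n\le2N}e(f(n))\Bigr|\le\frac1H\sum_{N<n\le2N}\Bigl|\sum_{h\le H}e(f_n(h))\Bigr|+O(qH)\le\eps N+o(N).\qedhere
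\]
\end{proof}

Now let $v_k=\sum_jF_j(k)\beta_j^k$ $(k\in\Z)$ be a real sequence, where the $\beta_j$ are distinct algebraic numbers of modulus $1$. Let $M\ge1$ be such that the $\beta_j^M$ generate a torsion-free group. Then
\[
v_k=p_k(k)+\sum_{\beta_j^M\ne1}F_j(k)\beta_j^k,
\]
where $p_k\in\R[X]$ depends only on $k$ modulo $M$. We call $v$ \emph{tame} if the $F_j$ in the last sum are constant and all coefficients of degree at least $2$ of the $p_k$ are rational. For a finitely supported integer sequence $\chi$, write $\langle\chi,u\rangle=\sum\chi_ku_k$.

\begin{prop}\label{p:direction}
Suppose that $v$ is not tame. There are a number $\gamma$ of modulus $1$ and a nonzero complex sequence $g$, with $g_{k+M}=\gamma g_k$, having the following properties.
\begin{enumerate}
\item Either $\gamma=1$ and $g$ is real, or $\gamma$ is not a root of unity and $g$ is a linear combination of the sequences $(\beta_j^k)$.
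\item If $\langle\chi,g\rangle\ne0$ and $a\in\Z$, then $\phi(n)=\gamma^{an}e(\sum_k\chi_kv_{k+nM})$ satisfies
\begin{equation}\label{eq:mean}
\lim_{H\to\infty}\limsup_{N\to\infty}\frac1N\sum_{n\le N}\Bigl|\frac1H\sum_{h\le H}\phi(n+h)\Bigr|^2=0.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that some $F_j$ with $\gamma:=\beta_j^M\ne1$ is nonconstant. Let $m\ge1$ be the largest degree of an $F_j$ with $\beta_j^M=\gamma$, and let $c_j$ be the coefficient of $X^m$ in $F_j$. Put $g_k=\sum_{\beta_j^M=\gamma}c_j\beta_j^k$. For $h\ne h'$, the product $\phi(n+h)\overline{\phi(n+h')}$ is a constant times $e(f(n))$, where
\[
f(n)=\sum_k\chi_k\bigl(v_{k+(n+h)M}-v_{k+(n+h')M}\bigr).
\]
The coefficient of $n^m\gamma^n$ in $f(n)$ is $M^m\langle\chi,g\rangle(\gamma^h-\gamma^{h'})\ne0$. By Lemma \ref{l:ud} this product has mean zero, so the upper limit in \eqref{eq:mean} is $1/H$.

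Otherwise, let $m\ge2$ be the largest degree in which some $p_k$ has an irrational coefficient, and let $\theta_k$ be the coefficient of $X^m$ in $p_k$. Choose a $\Q$-linear map $\psi\colon\R\to\Q$ that vanishes at $1$ but not at every $\theta_k$. Put $\gamma=1$ and $g_k=\psi(\theta_k)$. If $\langle\chi,g\rangle\ne0$, then $\langle\chi,\theta\rangle$ is irrational. Hence $\sum_k\chi_kv_{k+nM}=F(n)+b_n$, where $F\in\R[X]$ has an irrational coefficient in degree $m$ and $b$ is a real trigonometric polynomial. The sequence $e(b_n)$ is a uniform limit of trigonometric polynomials, and Lawton's theorem applies to $F(X)+\theta X$ for every real $\theta$. So the inner average in \eqref{eq:mean} tends to $0$ uniformly in $n$.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

The next two propositions have a common setting. Let $v$, $\beta_j$ and $M$ be as in Section~\ref{s:Baker}. Let $P\in\Z[X]$ have degree $d$ and vanish at no $\beta_j$ and at no root of unity. Suppose that, for $k\ge1$,
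\begin{equation}\label{eq:setting}
x'_k+v_k=y_k+z_k,\qquad Px'=0,\qquad z_k\in\Z,\qquad \dist(y_k,I_k)\to0,
\end{equation}
where $I_k\subset\R$ is a closed interval of length $\delta$ depending only on $k$ modulo $M$.

\begin{prop}\label{p:tame}
If $v$ is tame and $z$ is not linear recurrent, then $\delta\ge\kappa(P)$.
\end{prop}

\begin{proof}
The terms of degree at least $2$ in $p_k(k)$ have rational coefficients. Their sum is therefore a periodic sequence plus a linear recurrent sequence of integers. After subtracting the latter from $v$ and $z$, we may assume that $v_k=\theta_kk+b_k$, where $\theta$ has period $M$ and $b$ is a trigonometric polynomial. The integer sequence
\[
s=(X^M-1)Pz=(X^M-1)P(v-y)
\]
is then bounded. It is not ultimately periodic, since $z$ is not linear recurrent.

Fix $\eps>0$, and choose $n_0$ with $\dist(y_k,I_k)\le\eps$ for $k\ge n_0$. By compactness we can color the positive integers with finitely many colors, say $K$, so that any $n,n'$ of the same color satisfy $n\equiv n'\pmod M$ and
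\[
|y_{n+i}-y_{n'+i}|\le\eps\quad(0\le i<d),\qquad
\|\theta_k(n-n')\|\le\eps,\quad|b_{n+k}-b_{n'+k}|\le\eps\quad(\text{all }k).
\]
For such $n,n'$ we can write $v_{n+k}-v_{n'+k}=r_k+f_k$, where $r$ is an integer sequence of period $M$ and $|f_k|\le2\eps$.

Let $N=K^2$. By the Morse--Hedlund theorem \cite{MH}, at least $N+1$ different words of length $N$ occur in $(s_k)_{k\ge n_0}$. So there are positions $n,n'\ge n_0$ at which different words start, such that $n$ and $n'$ have the same color, and so do $n+N+M$ and $n'+N+M$. For $0\le k<N+M+d$ put
\[
u_k=y_{n+k}-y_{n'+k}-f_k=x'_{n+k}-x'_{n'+k}+r_k-z_{n+k}+z_{n'+k}.
\]
The second expression shows that $Pu$ has integer values and that
\[
((X^M-1)Pu)_k=s_{n'+k}-s_{n+k}\qquad(0\le k<N).
\]
In particular $Pu\ne0$. The first expression now shows that $u$ is a $3\eps$-loop of height at most $\delta+4\eps$. Let $\eps\to0$.
\end{proof}

\begin{prop}\label{p:wild}
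If $v$ is not tame, then $\delta\ge\kappa(P)$.
\end{prop}

\begin{proof}
Take $\gamma$ and $g$ from Proposition \ref{p:direction}. Let $\Gamma$ be the closure of $\gamma^\Z$, which is $\{1\}$ or the unit circle. Put $y_k=0$ for $k\le0$, and let $C=\sup|y_k|$. On the compact space $\Omega=[-C,C]^\Z\times(\R/\Z)^\Z\times\Gamma$ consider the homeomorphism
\[
T(w,t,\omega)=\bigl((w_{k+M})_k,(t_{k+M})_k,\gamma\omega\bigr).
\]
Let $\mu_0$ be a weak limit of the empirical measures of the forward orbit of $(y,v\bmod1,1)$. It is $T$-invariant. By \eqref{eq:setting} it is carried by the closed invariant set on which
\begin{equation}\label{eq:support}
w_k\in I_k\ \text{ for all }k,\qquad Pw\equiv Pt\pmod1.
\end{equation}

By \eqref{eq:mean} and the mean ergodic theorem, each function $\omega^ae(\langle\chi,t\rangle)$ with $\langle\chi,g\rangle\ne0$ has integral zero on almost every ergodic component of $\mu_0$. There are countably many such functions. We can therefore fix an ergodic measure $\mu$, carried by \eqref{eq:support}, on which they all have integral zero. Let $m$ be the distribution of $b=(t,\omega)$ under $\mu$. The continuous flow
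\[
\Psi_\tau(t,\omega)=(t+\tau\re(\omega g),\omega)\qquad(\tau\in\R)
\]
commutes with the action of $T$. It also preserves $m$. Indeed, $\Psi_\tau$ fixes the character $\omega^ae(\langle\chi,t\rangle)$ when $\langle\chi,g\rangle=0$. Otherwise it multiplies this character by a continuous function of $\omega$, and the integral remains zero.

Disintegrate $\mu=\int\mu_b\,dm(b)$ and put
\[
\nu_\tau=\int\mu_b\otimes\mu_{\Psi_\tau b}\,dm(b).
\]
This measure is $T\times T$-invariant, and both its marginals are $\mu$. Fix $\eps>0$. Partition $\Omega$ into finitely many Borel sets $E_i$ on which each of $w_0,\dots,w_{d-1}$ varies by at most $\eps$. Put $E=\bigcup E_i\times E_i$ and $f_i(b)=\mu_b(E_i)$. The flow acts continuously on $L^2(m)$, so
\[
\nu_\tau(E)=\sum_i\int f_i\cdot(f_i\circ\Psi_\tau)\,dm\longrightarrow\sum_i\int f_i^2\,dm>0\qquad(\tau\to0).
\]
Choose $\tau>0$ with $\nu_\tau(E)>0$ and $\tau\sup|g_k|\le\eps$. As $\mu$ is ergodic, almost every ergodic component of $\nu_\tau$ has both marginals equal to $\mu$. So there is such a component $\nu$ with $\nu(E)>0$, carried by the pairs $(w,t,\omega)$, $(w',t',\omega')$ with $(t',\omega')=\Psi_\tau(t,\omega)$.

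For such a pair put $u=w'-w-\tau\re(\omega g)$. By \eqref{eq:support}, $Pu$ has integer values and $|u_k|\le\delta+\eps$ for all $k$. Almost every pair visits $E$ at infinitely many positive and infinitely many negative times $n$. At these times $|u_{nM+i}|\le2\eps$ for $0\le i<d$. If $Pu\ne0$ with positive probability, a suitable segment of some $u$ is thus a $2\eps$-loop, and $\kappa_{2\eps}(P)\le\delta+\eps$. This gives the proposition as $\eps\to0$.

It remains to rule out that $Pu=0$ almost surely. By Proposition \ref{p:direction}(1) and the assumption on the roots of $P$, we have $(Pg)_k\ne0$ for some $k$. Put $h=\re(\omega(Pg)_k)$. Then $\int h^2\,d\nu>0$, since either $\omega=1$ and $g$ is real, or $\omega$ is uniformly distributed on the circle. If $Pu=0$ almost surely, then
\[
\tau\int h^2\,d\nu=\int h\cdot(Pw')_k\,d\nu-\int h\cdot(Pw)_k\,d\nu=0,
\]
because $(w,\omega)$ and $(w',\omega)$ have the same distribution. This is a contradiction.
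\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(1)]
Expand $x$ according to the roots of $R$. This gives $x=x'+v+o(1)$, where $Px'=0$ and $v$ collects the terms whose roots have modulus $1$ and are not roots of $P$. Both $x'$ and $v$ are real. We may drop the term $o(1)$. Replacing $M$ by a multiple does not increase $\Delta_M(x)$, so we may take $M$ as in Section~\ref{s:Baker}. No root of unity is a root of $P$. With $\delta=\Delta_M(x)$, we can write $x=y+z$ as in \eqref{eq:setting}. The sequence $z$ is not linear recurrent, as $x$ is not exceptional. Propositions \ref{p:tame} and \ref{p:wild} give $\delta\ge\kappa(P)$. The last assertion follows from $\Delta_1(x)\le2\limsup\|x_k\|$.
\end{proof}

From now on, $P$ is a nonconstant essential part of degree $d$. Thus $P(0)\ne0$ and $\Mah(P)>1$. The letter $\beta$ runs through the roots of $P$ of modulus $1$. Let $\mathcal N$ be the set of $n\ge1$ with $|\beta^n-1|\ge1/d$ for all $\beta$. No $\beta$ is a root of unity, so each excludes a set of $n$ of density at most $1/(2d)$. Hence $\mathcal N$ is infinite.

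\begin{lemma}\label{l:extend}
Suppose that the roots $\beta$ are simple. There is $0<\rho<1$ with the following property. For every $\eta$-loop $u$ of length $N$ there are numbers $c_\beta=O(\eta)$ and a real sequence $(w_k)_{k\in\Z}$ such that $Pw$ equals $Pu$ on $[0,N)$, vanishes elsewhere, and
\[
w_k=\begin{cases}
O(\eta\rho^{|k|})&k<0,\\
u_k+O(\eta)&0\le k<N,\\
\sum_\beta c_\beta\beta^k+O(\eta\rho^{k-N})&k\ge N.
\end{cases}
\]
The number $\rho$ and the implied constants depend only on $P$.
\end{lemma}

\begin{proof}
Extend $u$ to $\Z$ by requiring $(Pu)_k=0$ outside $[0,N)$. Let $h$ and $\tilde h$ be the solutions of $Ph=P\tilde h=0$ that agree with $u$ for $k<d$ and for $k\ge N$, respectively. Write $h=h^++h^0+h^-$ according to whether the roots have modulus greater than, equal to, or less than $1$, and likewise for $\tilde h$.

The $d$ values of $h$ starting at $0$ are $O(\eta)$. For a suitable $\rho$ it follows that $h^+_k=O(\eta\rho^{|k|})$ for $k\le0$, that $h^-_k=O(\eta\rho^k)$ for $k\ge0$, and that $h^0$ is a combination of the $(\beta^k)$ with coefficients $O(\eta)$. The same holds for $\tilde h$ with the origin moved to $N$. Now take $w=u-\tilde h^+-h^0-h^-$. It equals $h^+-\tilde h^+$ for $k<0$, and $\tilde h^0-h^0+\tilde h^--h^-$ for $k\ge N$.
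\end{proof}

\begin{proof}[Proof of Proposition \ref{p:kappa}]
(1) Multiplying by a polynomial whose highest and lowest nonzero coefficients have modulus at least $1$ cannot decrease $\ell$. Each quotient $R/Q$ in the definition of $\lambda(R)$ is a multiple of $P$ in $\Z[X]$. Also $P=BP^\flat$, where $B$ is monic and $|B(0)|=1$. This gives the first two inequalities.

For the third, let $Q\in\R[X]$ be monic of degree $n$, and let $b=\deg B$. Implied constants may depend on $P$ and $Q$. Take an $\eps$-loop $u$ of height $t$, and let $j$ be the least index with $(Pu)_j\ne0$. Extend $u$ to the left by the relation $Pu=0$, so that $u_k=O(\eps)$ for $-n\le k<0$. The sequence $r=P^\flat u$ satisfies $(Br)_k=0$ for $k<j$, and $r_0,\dots,r_{b-1}$ are $O(\eps)$. The roots of $B$ are simple and of modulus $1$, so $r_k=O(\eps)$ for all $k<j+b$. It follows that $|r_{j+b}|\ge1-O(\eps)$, and
\[
1-O(\eps)\le|(Qr)_{j+b-n}|\le L(QP^\flat)\,(t+O(\eps)).
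\]
Thus $\kappa(P)\ge1/L(QP^\flat)$. The case $Q(0)=1$ follows by reversing the loop and all the polynomials.

For the fourth, let $n\in\mathcal N$ be large. On real sequences of period $n$, the operator $P$ has determinant of modulus $\prod_{\zeta^n=1}|P(\zeta)|\gg\Mah(P)^n$. The periodic sequences $u$ for which $Pu$ has integer values therefore form a lattice of covolume $\ll\Mah(P)^{-n}$. Fix $t>1/\Mah(P)$ and $0<\eps<t$. The box given by $|u_k|\le\eps$ for $0\le k<d$ and $|u_k|\le t$ for $d\le k<n$ has volume $2^n\eps^dt^{n-d}$. By Minkowski's theorem it contains a nonzero lattice point $u$ once $n$ is large. Then $Pu\ne0$, and $u_0,\dots,u_{n+d-1}$ is an $\eps$-loop of height at most $t$.

(2) Identify a sequence $w$ with the series $\sum w_kX^{-k}$, so that $P$ acts by multiplication. If $w$ corresponds to $D/P$, then $w$ tends to $0$ in both directions, and long segments of it are $\eps$-loops. Conversely, Lemma \ref{l:extend} turns an $\eta$-loop of height $t$ into a series $D/P$ with $|D/P|_\infty\le t+O(\eta)$. This proves the formula.

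Only polynomials $D$ with $|D/P|_\infty\le1$ matter, and their coefficients lie in $[-K,K]$ with $K=L(P)$. Fix $T$ and pad the coefficients of $D$ with zeros on both sides. The successive blocks of $2T+1$ coefficients trace a closed walk from the zero block. This walk contains a cycle that passes through the zero block and at least one other block, and repeats no block. The cycle spells a polynomial $D'\ne0$ of degree at most $(2K+1)^{2T+1}$, all of whose blocks occur in $D$. If $1/P=\sum c_jX^j$, then
\[
|D'/P|_\infty\le|D/P|_\infty+2K\sum_{|j|>T}|c_j|.
\]
So a finite search determines $\kappa(P)$ up to an explicit error, which tends to $0$ as $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(2)]
Write $\kappa=\kappa(P)$. We have $\kappa<1$ by Proposition \ref{p:kappa}(1). Let $\eta>0$ be small; implied constants depend only on $P$. Take an $\eta$-loop $u$ of length $N$ and height at most $\kappa+\eta$, and let $w$ be given by Lemma \ref{l:extend}. Choose $M\in\mathcal N$ with $M\ge N$. For each $i\ge1$ choose $L_i\ge1$ with $|\beta^{ML_i}-1|\le2^{-i}$ for all $\beta$.

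Let $J\subset\Z_{>d}$ be a union of successive blocks of consecutive integers, of lengths $L_1,L_2,\dots$, separated by gaps that tend to infinity. There are uncountably many such sets. Summing geometric series over the blocks gives
\begin{equation}\label{eq:balance}
\Bigl|\sum_{j\in J,\ j\le n}\beta^{-jM}\Bigr|\le d\Bigl(2+\sum_i2^{-i}\Bigr)=3d\qquad\text{for all $n$ and $\beta$.}
\end{equation}
Put $y_k=\sum_{j\in J}w_{k-jM}$. Write $k=nM+l$ with $0\le l<M$. By Lemma \ref{l:extend}, the terms with $k-jM<0$ contribute $O(\eta)$. By the same lemma and \eqref{eq:balance}, so do the terms with $k-jM\ge N$. Hence
\begin{equation}\label{eq:y}
y_{nM+l}=O(\eta)+\begin{cases}u_l&\text{if $n\in J$ and $l<N$},\\0&\text{otherwise}.\end{cases}
\end{equation}

The sequence $Py$ has integer values. It consists of disjoint copies of $Pu$, one for each $j\in J$, and of zeros. Since $P$ is monic, there is an integer sequence $(z_k)_{k\ge1}$ with $z_1=\dots=z_d=0$ and $Pz=-Py$. Then $x=y+z$ satisfies $Px=0$, and so $Rx=0$. By \eqref{eq:y}, both $\Delta_M(x)$ and $\limsup\|x_k\|$ are at most $\kappa+O(\eta)$. We note for later use that $x_1,\dots,x_d$ are $O(\eta)$.

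Different sets $J$ give different sequences $y$. By \eqref{eq:y} their terms differ by less than $1$, so they also give different sequences $x$.

Suppose that $x$ is exceptional. A bounded linear recurrent sequence is a trigonometric polynomial plus $o(1)$. So $\|y_k-b_k\|\to0$ for some real trigonometric polynomial $b$. The gaps in $J$ show that $\|b_k\|=O(\eta)$ on arbitrarily long intervals. By almost periodicity, $\|b_k\|=O(\eta)$ for all $k$. Thus $\|y_k\|=O(\eta)$ for large $k$. Since $|y_k|\le\kappa+O(\eta)$ and $\kappa<1$, this forces $y_k=O(\eta)$ when $\eta$ is small enough. The integers $(Py)_k$ then vanish for all large $k$, a contradiction.
\end{proof}

We will use two simple estimates for $\ell$. If all roots of $P$ have modulus greater than $1$, then truncating the power series $P(0)/P$ gives $\ell(P)\le|P(0)|$. If $A\in\R[X]$ is monic with all roots of modulus less than $1$, then the remainder of $X^n$ on division by $A$ tends to $0$. Taking the quotient as multiplier gives $\ell((X-\alpha)A)\le\alpha+1$ for $\alpha>1$.

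\begin{proof}[Proof of Corollary \ref{c:values}]
Part (1) and the lower bound in (2) follow from these estimates and Proposition \ref{p:kappa}(1). For the remaining upper bounds we use Proposition \ref{p:kappa}(2). Let $t$ be the asserted value, put $w_k=t\alpha^k$ for $k\le0$, and continue as follows:
\[
\begin{array}{ll}
X^2-aX+1:&w_k=-t\alpha^{1-k}\ \ (k\ge1);\\[2pt]
X^2-X-1:&w_1=w_3=-t,\quad w_2=0,\quad w_k=-t(-\alpha)^{4-k}\ \ (k\ge4);\\[2pt]
X^2-aX-1\ (a\ge2):&w_1=-2t/a,\quad w_k=-t(-\alpha)^{2-k}\ \ (k\ge2).
\end{array}
\]
In each case $\sup|w_k|=t$, and the only nonzero terms of $Pw$ are one $-1$ and one $1$.

For the lower bound in (3), note that $1/(\alpha+2/a)=a/(\alpha^2+1)<1/\alpha$. Let $w$ correspond to some $D/P$, and let $t'=\sup|w_k|$. Put $r_k=w_{k+1}-\alpha w_k$, so that $|r_k|\le(\alpha+1)t'$ and $(Pw)_k=r_{k+1}+r_k/\alpha$. Since $r$ is bounded, it vanishes far to the left. After a shift and a change of sign, its first nonzero term is an integer $r_0\ge1$, and $r_1=j-r_0/\alpha$ with $j\in\Z$. If $r_0\ge2$ or $j\le-1$, then $(\alpha+1)t'\ge1+1/\alpha$, so $t'\ge1/\alpha$. Otherwise
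\[
(\alpha^2+1)t'\ge w_2-\alpha^2w_0=r_1+\alpha r_0=j+a\ge a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:special}]
Let $P$ be the minimal polynomial of $\alpha$. The sequence $x$ is not exceptional, and it is annihilated by $(X-1)^nP$ for large $n$. This polynomial has essential part $P$. In case (1) we have $\ell(P)\le p$, and in case (2) we have $\ell(P^\flat)\le\alpha+1$, by the two estimates above. The lower bounds follow from Theorem \ref{t:main}(1) and Proposition \ref{p:kappa}(1).

In case (2) we also have $\kappa(P)\le1/\alpha$. Take the solution $x$ of $Px=0$ constructed in the proof of Theorem \ref{t:main}(2). Its first $d$ terms are $O(\eta)$, so $x_k=\xi\alpha^k+O(\eta)$ for some real $\xi$ and all $k\ge1$. Hence $\Delta_M((\xi\alpha^k))\le1/\alpha+O(\eta)$. If $\xi$ were in $\Q(\alpha)$, the traces of $\xi\alpha^k$ would have ultimately periodic fractional parts and would differ from $x_k$ by a bounded amount. Then $x$ would be exceptional. So $\xi\notin\Q(\alpha)$.
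\end{proof}

The last proof uses the smallness of the coefficients of high powers of a Blaschke factor, as Szehr and Zarouf \cite{SZ} did for Sch\"affer's problem. It also uses an averaging argument of Minkowski--Hlawka type.

\begin{proof}[Proof of Proposition \ref{p:gain}]
We use repeatedly that $|FF'|_\infty\le|F|_\infty L(F')$. Fix $\eps>0$, and put $B=(1-X/2)^n$ and $B^*=B(1/X)$. On the unit circle $B/B^*=\exp(in\varphi)$, where $\varphi$ is a nonconstant real analytic periodic function. As $\varphi''$ has finitely many zeros, van der Corput's lemma for integrals shows that $|B/B^*|_\infty=|B^*/B|_\infty\le\eps$ for large $n$. Fix such an $n$. Write $1/B=\sum b_iX^i$ and $C=L(B)/4$.

We first find $G\in\R[X]$, with $G(0)=1$, no zero in the closed unit disk, and leading coefficient $c\ge1/2$, such that
\begin{equation}\label{eq:nosmall}
|D/(BB^*G)|_\infty>1/4\qquad\text{for all nonzero }D\in\Z[X].
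\end{equation}
Write $1/(BG)=1+\gamma_1X+\gamma_2X^2+\cdots$. Suppose that $D=\sum d_jX^j$ violates \eqref{eq:nosmall}; we may assume $d_0\ne0$. The coefficients $f_j$ of the power series $D/(BG)$ then satisfy $|f_j|\le C$ and $|\sum_{i\ge0}b_if_{j+i}|\le1/4$. So for every $J$,
\begin{equation}\label{eq:box}
1\le|d_0|\le C,\qquad\Bigl|\sum_{i=0}^{J-j}b_if_{j+i}\Bigr|\le\frac14+C\sum_{i>J-j}|b_i|\quad(1\le j\le J).
\end{equation}
Since $b_0=1$, these inequalities confine $(f_1,\dots,f_J)$ to a parallelepiped whose volume $V_J$ tends to $0$. Fix $J$ with $2CV_J<1$.

Now let $(\gamma_1,\dots,\gamma_J)$ be uniformly random in $[0,1]^J$, and define $f_j=d_j+d_0\gamma_j+\sum_{0<i<j}d_i\gamma_{j-i}$. For an integer $d_0\ne0$, the number $d_0\gamma_j$ is uniform modulo $1$. Sum over $d_j$ and integrate over $\gamma_j$, for $j=J,\dots,1$ in turn. This shows that the expected number of integer solutions $(d_0,\dots,d_J)$ of \eqref{eq:box} is at most $2CV_J<1$. So there is no solution for some $(\gamma_1,\dots,\gamma_J)$, and hence none for all nearby points.

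Choose $A\in\R[X]$ without zeros in the closed unit disk such that $1/(BA)$ begins with the coefficients $1,\gamma_1,\dots,\gamma_J$. A long Taylor polynomial of the exponential of a suitable polynomial will do. For $N>J+\deg A$, the polynomial $G_0=A+X^NA(1/X)$ is monic and congruent to $A$ modulo $X^{J+1}$. It has no zero in the open disk, where $|X^NA(1/X)|<|A(X)|$ by the maximum principle. Then $G=G_0(\rho X)$ has the required properties for $\rho<1$ close to $1$.

Let $S=\pm X^nBB^*G$, with the sign that makes the leading coefficient negative. The polynomial $E_1=B^2G$ has constant coefficient $1$, the polynomial $E_2=(X^nB^*)^2G/c$ is monic, and $|E_i/S|_\infty\le2\eps$ for $i=1,2$. For large $t$, choose a monic $P\in\Z[X]$ of degree $\deg S+1$ that is Eisenstein at $2$ and has $L(P-tS)=O(1)$. Then $P$ is irreducible, has a real root $\alpha>1$, and has no root of modulus $1$. Both $L(P/(tS))$ and $L(tS/P)$ tend to $1$ as $t\to\infty$. By \eqref{eq:nosmall} and Proposition \ref{p:kappa}(2),
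\[
\kappa(P)\ge(1-o(1))/(4t).
\]
If $Q(0)=1$ or $Q$ is monic, then $QE_i$ has a coefficient $1$ for $i=1$ or $i=2$. For this $i$,
\[
1\le L(PQ)\,|E_i/P|_\infty\le L(PQ)\,(2\eps+o(1))/t.
\]
Therefore $\kappa(P)\ell(P)\ge(1-o(1))/(8\eps)$, and $\eps$ was arbitrary.
\end{proof}

\section{Discussion}\label{s:final}

The constant $\kappa(P)$ is optimal among bounds valid for all $M$. For a fixed $R$ and a fixed $M$ a larger bound may hold. For instance, $\kappa(X+b)=1/b$ for integers $b\ge2$, while Lu and Zheng \cite{LZ} proved that $\Delta_1((\xi(-b)^k))\ge b^{-1}+b^{-2}-b^{-3}$ for irrational $\xi$. Among bounds that depend only on the essential part, however, both inequalities of Theorem \ref{t:main}(1) are optimal under the hypothesis of part (2), even for $M=1$. To see this, subtract from a sequence given by part (2) the periodic sequence formed by the midpoints of its $M$ intervals. The result is not exceptional, is annihilated by $(X^M-1)P$, and has $\limsup\|x_k\|\le(\kappa(P)+\eps)/2$.

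We have not determined the best constant in two cases. If $P$ has a multiple root of modulus $1$, the error in Lemma \ref{l:extend} can grow polynomially, and we do not know whether loops can still be strung together.

If $P$ is not monic and its roots of modulus $1$ are simple, the construction of $y$ in \eqref{eq:y} still works. So $\kappa(P)$ cannot be improved by an argument that uses only the fact that $Py$ is an integer sequence which is not ultimately periodic. But $y$ need not be congruent modulo $1$ to a real solution of $Px=0$. For $P=2X-3$ we have $\kappa(P)=1/3$, and any larger constant would improve the theorem of Flatto, Lagarias, and Pollington.

\end{document}
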